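\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Q}[Thm]{Question}
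\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The gonality sequence theorem for secant varieties]{A short proof of the gonality sequence theorem for secant varieties of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe, Kwak and Park proved that the gonality sequence of a smooth projective curve decides which Betti numbers of its secant varieties vanish, once the embedding has large degree. We give a short direct proof. Each Koszul cohomology group in question is dual to the space of sections of a positive twist of one coherent sheaf on a symmetric product, and the support of this sheaf is a Brill--Noether locus. Vanishing and nonvanishing come from the same local computation. It also follows that these Betti numbers are eventually polynomial in the degree, which answers a question of the same authors.
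\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The syzygies of a curve of large degree carry information about its special linear series. The first instance is the gonality conjecture of Green--Lazarsfeld \cite{GL}, which recovers the least degree of a pencil from the length of the linear strand. Choe--Kwak--Park \cite{CKP} discovered that the secant varieties of the curve detect linear series of higher dimension in the same way. The aim of this paper is to give a simpler proof of their theorem.

\medskip

The ground field $\kk$ is algebraically closed of characteristic zero. Let $C$ be a smooth projective curve of genus $g\geq 2$, fix $k\geq 0$, and let $L$ be a line bundle of degree $d\geq 2g+2k+1$. Put $V:=H^0(C,L)$ and $S:=\bigoplus_{j}S^jV$. For a graded $S$-module $M$, the \emph{Koszul cohomology} $K_{p,q}(M)=\operatorname{Tor}^S_p(M,\kk)_{p+q}$ is the cohomology of
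$$
\Wedge{p+1}V\otimes M_{q-1}\longrightarrow \Wedge{p}V\otimes M_q\longrightarrow \Wedge{p-1}V\otimes M_{q+1}.
$$
The \emph{$k$-th secant variety} $\Sigma_k\subseteq \nP V=\nP^r$ is swept out by the spans of the effective divisors of degree $k+1$ on $C$. Its codimension is $e:=r-2k-1$. We write $K_{p,q}(\Sigma_k,\sO_{\Sigma_k}(1))$ for $K_{p,q}(R)$, where $R:=\bigoplus_j H^0(\Sigma_k,\sO_{\Sigma_k}(j))$.

\medskip

Ein--Niu--Park \cite{ENP1,ENP2} showed that $R$ is Cohen--Macaulay of regularity $2k+2$, and that $K_{p,q}(R)=0$ for $p\leq e-g$ and $q\geq k+2$. What remains is the block of the Betti table with $e-g+1\leq p\leq e$ and $k+1\leq q\leq 2k+2$. For $k=0$, its first row is the subject of the gonality conjecture, proved by Ein--Lazarsfeld \cite{EL} and made effective by Rathmann \cite{Rathmann} and Niu--Park \cite{NP}. For arbitrary $k$, Taylor \cite{Taylor} treated the last row, and Li \cite{Li} treated genus two. The full answer involves the numbers
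$$
\gamma^b(C):=\min\{m-b\mid C\text{ has a } g^b_m\}\qquad (b\geq 0).
$$

\begin{Thm}[{Choe--Kwak--Park \cite[Theorem 1.1]{CKP}}]\label{main}
Suppose that $\deg L$ is sufficiently large in terms of $C$ and $k$. Then, for $k+1\leq q\leq 2k+2$ and $e-g+1\leq p\leq e$,
$$
K_{p,q}(\Sigma_k,\sO_{\Sigma_k}(1))\neq 0\quad\Longleftrightarrow\quad p\leq e-\gamma^{2k+2-q}(C).
$$
\end{Thm}

We obtain this from a more precise statement. Let $C_m$ be the $m$-th symmetric product of $C$, let $S_{m,L}$ be the line bundle on $C_m$ to which $L^{\boxtimes m}$ descends, and let $C_m^b\subseteq C_m$ be the locus of divisors $\xi$ with $\dim|\xi|\geq b$.

\begin{Thm}\label{sheaf}
Let $0\leq a\leq g-1$ and $0\leq b\leq k+1$, and put $m:=a+b$. There is a coherent sheaf $\sF$ on $C_m$, independent of $L$, such that $\Supp\sF=C_m^b$ and
$$
K_{e-a,\,2k+2-b}(\Sigma_k,\sO_{\Sigma_k}(1))^\vee\cong H^0(C_m,\sF\otimes S_{m,L})
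$$
for every $L$ of sufficiently large degree.
\end{Thm}

Here is the argument. By duality, the group on the left is $K_{a,b}(W)$, where $W$ is the canonical module of $R$. On $C^m\times C_{k+1}$, let $D_i$ be the divisor where the $i$-th point belongs to the divisor of degree $k+1$. The ideal of $D_1+\cdots+D_m$ has an inclusion--exclusion resolution $\sQ^\bullet$, and the Koszul complex of $W$ in degree $m$ consists of the alternating sections of
$$
\pr_{1,*}(\sQ^\bullet\otimes S_{k+1,\omega_C})\otimes L^{\boxtimes m}.
$$
For large $L$ we therefore only need the cohomology sheaves of this complex. The obstacle is that the terms of $\sQ^\bullet\otimes S_{k+1,\omega_C}$ have higher direct images, caused by $H^1(C,\omega_C)$. We remove it by \emph{replacing $\omega_C$ with $\omega_C(x)$} for a point $x\in C$. This kills the higher direct images. Away from $x$ it does not change the direct images, because no differential has a single simple pole. Thus the $b$-th cohomology sheaf is governed, at a divisor $\xi$ not containing $x$, by
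\begin{equation}\label{introfiber}\tag{$\star$}
S^{k+1-b}H^0(C,\omega_C(x-\xi))\otimes\Wedge{b}H^1(C,\omega_C(x-\xi)).
\end{equation}
Since $h^1(C,\omega_C(x-\xi))=\dim|\xi|$, the space \eqref{introfiber} is zero when $\dim|\xi|<b$ and nonzero when $\dim|\xi|=b$. These are the vanishing and the nonvanishing.

\medskip

The only earlier proof of Theorem \ref{main} known to us is that of \cite{CKP}. Its vanishing part is an induction through $\Sigma_{k+1},\ldots,\Sigma_q$, which uses kernel bundles, Bott vanishing, Danila's theorem and the Du Bois-type vanishing theorem of \cite{ENP1}. Its nonvanishing part is a second argument, which follows a connecting homomorphism through Serre duality and Leray spectral sequences. None of these steps appears below. We quote only the Cohen--Macaulay property of $R$ and the basic geometry of Bertram's resolution (Theorem \ref{ENP}). Both are also inputs of \cite{CKP}, and neither involves special linear series.

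Several ideas are borrowed. Ein--Lazarsfeld \cite{EL}, building on Voisin \cite{Voisin}, reduced syzygies to a local question on $C_m$ by Serre vanishing. Equivariant sheaves on Cartesian products were used for Koszul cohomology by Yang \cite{Yang} and Ein--Lazarsfeld--Yang \cite{ELY}, and resolutions like $\sQ^\bullet$ occur in Scala's work \cite{Scala}. From \cite{CKP} we take the idea of pushing forward along $C_{k+1}$, so that an exterior power of $H^1$ detects linear series. The formula for $W$ is due to Ein \cite[Proposition 3.6]{CKP}, and we include an elementary proof. Our contribution is to sheafify the Koszul complex of $W$ itself and to compute it with $\omega_C(x)$.

\medskip

Section \ref{secgon} contains one lemma on special divisors. Section \ref{secsym} states the quoted results and computes $W$. The two theorems are proved in Section \ref{secproof}, and Section \ref{seccomp} draws a consequence for Betti numbers.

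%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gonality Sequences}\label{secgon}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We regard $C_m$ as the variety of effective divisors of degree $m$. Both $C_0$ and $C^0$ are a point.

\begin{Def}
The \emph{gonality sequence} of $C$ is $(\gamma^b(C)+b)_{b\geq 0}$. Its $b$-th term is the least $m$ for which the closed set $C_m^b=\{\xi\in C_m\mid \dim|\xi|\geq b\}$ is nonempty.
\end{Def}

Adding a point to $\xi$ does not decrease $\dim|\xi|$, so
\begin{equation}\label{gon}
C_{a+b}^b\neq\emptyset\quad\Longleftrightarrow\quad a\geq\gamma^b(C).
\end{equation}
The following is a variant of a classical fact \cite[Chapter IV, \S1]{ACGH}.

\begin{Lem}\label{dense}
If $m-b\leq g$, then the reduced divisors $\xi$ with $\dim|\xi|=b$ are dense in $C_m^b$.
\end{Lem}

\begin{proof}
Given $\xi\in C_m^b$, choose a minimal effective divisor $\xi_0\leq\xi$ with $\dim|\xi_0|\geq b$, and put $t:=m-\deg\xi_0$. By minimality, $|\xi_0|$ has dimension $b$ and no base points. The divisors $\xi_1+y_1+\cdots+y_t$ with $\xi_1\in|\xi_0|$ and $y_i\in C$ form an irreducible subset of $C_m^b$ containing $\xi$. A general one is reduced by Bertini's theorem. Since $h^0(\omega_C(-\xi_0))=g-m+b+t\geq t$, general points $y_1,\ldots,y_t$ impose independent conditions on $H^0(\omega_C(-\xi_0))$. Riemann--Roch then gives $\dim|\xi_1+y_1+\cdots+y_t|=b$.
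\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetric Products and Secant Varieties of Curves}\label{secsym}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a line bundle $A$ on $C$ and $n\geq 1$, the bundle $A^{\boxtimes n}$ with the permutation action of $\fS_n$ descends to a line bundle $S_{n,A}$ on $C_n$. Its pullback under the addition map $C_{n-1}\times C\to C_n$ is $S_{n-1,A}\boxtimes A$. For $x\in C$, the divisor $X_x:=x+C_{n-1}$ is ample, and $S_{n,A(x)}=S_{n,A}(X_x)$. Taking $\fS_n$-invariants in the K\"unneth formula gives
\begin{equation}\label{kunneth}
H^i(C_n,S_{n,A})=S^{n-i}H^0(C,A)\otimes\Wedge{i}H^1(C,A),
\end{equation}
where negative symmetric powers are zero. These standard facts can be found in \cite[\S3.1]{ENP1}.

\begin{Lem}[{cf.\ \cite[Lemma 1.2]{EL}}]\label{fujita}
Let $\sG$ be a coherent sheaf on $C_m$. For all $L$ of sufficiently large degree $d$, the sheaf $\sG\otimes S_{m,L}$ has no higher cohomology. If $\sG\neq 0$, then in this range $h^0(\sG\otimes S_{m,L})$ is a nonzero polynomial in $d$ of degree $\dim\Supp\sG$.
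\end{Lem}

\begin{proof}
The case $m=0$ is trivial. Otherwise $S_{m,L}$ is numerically equivalent to $dX_x$, so Fujita's theorem \cite[Theorem 1.4.35]{Laz} gives the vanishing. Then $h^0(\sG\otimes S_{m,L})=\chi(\sG(dX_x))$ is the Hilbert polynomial of $\sG$.
\end{proof}

For the rest of the paper, $n:=k+1$. Let $D\subseteq C\times C_n$ be the universal divisor. It is finite and flat over $C_n$, and the direct image of $(L\boxtimes\sO_{C_n})|_D$ is a vector bundle $E$ of rank $n$ on $C_n$. The evaluation map $\ev\colon V\otimes\sO_{C_n}\to E$ is surjective, and
$$
B:=\nP(E)=\{(\eta,w)\in C_n\times\nP^r\mid w\in\langle\eta\rangle\}
$$
is Bertram's secant bundle \cite{Bertram}. Denote its projections by $\pi\colon B\to C_n$ and $\beta\colon B\to\Sigma_k$.

\begin{Thm}[Bertram, Ein--Niu--Park]\label{ENP}
Let $\deg L\geq 2g+2k+1$. In \textup{(2)} and \textup{(3)}, let $k\geq 1$.
\begin{enumerate}
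\item The ring $R$ is a quotient of $S$, and it is Cohen--Macaulay of dimension $2n$.
\item The set $Z:=\beta^{-1}(\Sigma_{k-1})$ is a prime divisor, and $\beta\colon B\setminus Z\to\Sigma_k\setminus\Sigma_{k-1}$ is an isomorphism. Moreover, $Z$ is the union of the curves
$$
F_{\eta,w}:=\{(\eta+y,w)\mid y\in C\}\cong C\qquad(\eta\in C_k,\ w\in\langle\eta\rangle).
$$
\item We have $\omega_B(Z)\cong\pi^*S_{n,\omega_C}$ and $\sO_B(Z)|_{F_{\eta,w}}\cong L^{-1}(2\eta)$.
\end{enumerate}
\end{Thm}

Part (1) is \cite[Theorem 1.2]{ENP1}, whose proof is completed in \cite[Corollary 3.9]{ENP2}. Parts (2) and (3) are in \cite{ENP1} and are collected in \cite[\S2]{ENP2}. The last formula is the class of $Z$ given there, restricted by means of \cite[Lemma 3.4]{ENP1}.

\begin{Prop}\label{canonical}
The canonical module of $R$ is
$$
W:=\bigoplus_{j\geq 0}H^0(C_n,S^jE\otimes S_{n,\omega_C}),
$$
on which $V$ acts through $\ev$. Consequently $K_{e-a,\,2n-b}(R)^\vee\cong K_{a,b}(W)$ for all $a$ and $b$.
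\end{Prop}

\begin{proof}
Since $R$ is Cohen--Macaulay, applying $\operatorname{Hom}_S(-,S(-r-1))$ to its minimal free resolution gives that of its canonical module $\bigoplus_{j\in\mathbf Z}H^0(\omega_{\Sigma_k}(j))$. As $r+1=e+2n$, the second assertion follows from the first. The first is clear for $k=0$, so let $k\geq 1$.

The sheaf $\omega_{\Sigma_k}$ is Cohen--Macaulay and $\Sigma_{k-1}$ has codimension two in $\Sigma_k$. Hence
$$
H^0(\Sigma_k,\omega_{\Sigma_k}(j))=H^0(B\setminus Z,\omega_B(j))=\bigcup_{t\geq 1}H^0(B,\omega_B(tZ)(j)).
$$
On each curve $F_{\eta,w}$ the bundle $\omega_B(tZ)(j)$ has degree $2g-2-(t-1)(d-2k)$. For $t\geq 2$ this is negative, so every section vanishes along $Z$. The union therefore equals its first term $H^0(B,(\pi^*S_{n,\omega_C})(j))$, which is $W_j$ for $j\geq 0$ and zero for $j<0$. These identifications commute with multiplication by $V$.
\end{proof}

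%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Main Theorem}\label{secproof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $0\leq a\leq g-1$ and $0\leq b\leq n$, and put $m:=a+b$. Let $\rho\colon C^m\to C_m$ be the quotient map, and let $Y:=C^m\times C_n$, with projections $\pr_1$ and $\pr_2$. We omit pullbacks of line bundles to $Y$ from the notation. A superscript $\sgn$ denotes the direct summand on which $\fS_m$ acts by the sign character.

\subsection*{The Koszul complex}
Let
$$
D_i:=\{(x_1,\ldots,x_m,\eta)\in Y\mid x_i\in\eta\}
$$
be the $i$-th pullback of $D$. For $I\subseteq\{1,\ldots,m\}$, let $D_I:=\bigcap_{i\in I}D_i$ as a scheme, with $D_\emptyset=Y$. It is the fiber product over $C_n$ of $|I|$ copies of $D$ and $m-|I|$ copies of $C\times C_n$. So $D_I$ is flat over $C_n$ and has codimension $|I|$ in the smooth variety $Y$. In particular, its equations form a regular sequence.

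Take anticommuting symbols $\epsilon_1,\ldots,\epsilon_m$, and let $\epsilon_I$ be the product of the $\epsilon_i$, $i\in I$, in increasing order. Define a complex $\sQ^\bullet$ by
$$
\sQ^j:=\bigoplus_{|I|=j}\sO_{D_I}\,\epsilon_I,\qquad
f\epsilon_I\longmapsto\sum_{i\notin I}f|_{D_{I\cup\{i\}}}\,\epsilon_i\epsilon_I .
$$
It is the tensor product of the complexes $[\sO_Y\to\sO_{D_i}]$. For $i\notin I$, the quasi-isomorphism $\sO_Y(-D_i)\to[\sO_Y\to\sO_{D_i}]$ remains one after tensoring with $\sO_{D_I}$. Replacing the factors one at a time, we see that
\begin{equation}\label{resolution}
0\longrightarrow\sO_Y(-D_1-\cdots-D_m)\longrightarrow\sQ^0\longrightarrow\cdots\longrightarrow\sQ^m\longrightarrow 0
\end{equation}
is exact. The group $\fS_m$ acts on $\sQ^\bullet$ by permuting the $x_i$ and the $\epsilon_i$. Set
$$
\sK^\bullet:=\pr_{1,*}(\sQ^\bullet\otimes S_{n,\omega_C}),\qquad
\sH:=\sH^b(\sK^\bullet),\qquad
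\sF:=(\rho_*\sH)^{\sgn},
$$
where $\pr_{1,*}$ is applied term by term. These sheaves are coherent and do not involve $L$.

\begin{Prop}\label{global}
If $\deg L$ is sufficiently large, then $K_{a,b}(W)\cong H^0(C_m,\sF\otimes S_{m,L})$.
\end{Prop}

\begin{proof}
The description of $D_I$ as a fiber product shows that $\pr_{2,*}(\sO_{D_I}\otimes L^{\boxtimes m})$ is an $m$-fold tensor product, with factor $E$ in the places $i\in I$ and $V$ in the others. The group $\fS_m$ permutes the sets $I$ of size $j$ transitively. The stabilizer of $I=\{m-j+1,\ldots,m\}$ is $\fS_{m-j}\times\fS_j$, and $\fS_j$ acts on $\epsilon_I$ by the sign. Hence
$$
\big(\pr_{2,*}(\sQ^j\otimes L^{\boxtimes m})\big)^{\sgn}=\Wedge{m-j}V\otimes S^jE,
$$
where $v_1\wedge\cdots\wedge v_{m-j}\otimes t_1\cdots t_j$ stands for the sign component of $(v_1\otimes\cdots\otimes v_{m-j}\otimes t_1\otimes\cdots\otimes t_j)\epsilon_I$. The differential applies $\ev$ to each $v_i$ in turn. Moving the $i$-th factor to the place $m-j$, we find that the image of this element is
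$$
\sum_{i=1}^{m-j}(-1)^{m-j-i}\,v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_{m-j}\otimes\ev(v_i)\,t_1\cdots t_j .
$$
This is the Koszul differential. Now twist by $S_{n,\omega_C}$ and take global sections. Since $L^{\boxtimes m}=\rho^*S_{m,L}$, we get isomorphisms of complexes
$$
\Wedge{m-\bullet}V\otimes W_\bullet
\cong H^0\big(Y,\sQ^\bullet\otimes L^{\boxtimes m}\otimes S_{n,\omega_C}\big)^{\sgn}
\cong H^0\big(C_m,(\rho_*\sK^\bullet)^{\sgn}\otimes S_{m,L}\big).
$$
The $b$-th cohomology on the left is $K_{a,b}(W)$. The functor $(\rho_*-)^{\sgn}$ is exact, so the $b$-th cohomology sheaf of $(\rho_*\sK^\bullet)^{\sgn}$ is $\sF$. By Lemma \ref{fujita}, the kernels and images of the differentials of $(\rho_*\sK^\bullet)^{\sgn}\otimes S_{m,L}$ have no $H^1$ when $\deg L\gg 0$. The $b$-th cohomology on the right is then $H^0(\sF\otimes S_{m,L})$.
\end{proof}

\subsection*{Adding a pole}
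We use cohomology and base change \cite[Theorem III.12.11]{Hartshorne} in the following form. Let $N$ be a line bundle on $Y$, and let $N_z$ be its restriction to the fiber over $z\in C^m$. If $H^i(N_z)=0$, then $R^i\pr_{1,*}N$ vanishes near $z$, and $R^{i-1}\pr_{1,*}N\otimes\kk(z)\cong H^{i-1}(N_z)$.

\begin{Prop}\label{local}
Let $x\in C$, and put $A:=\omega_C(x)$ and $U:=(C\setminus\{x\})^m$. Then
$$
\sH|_U\cong R^b\pr_{1,*}\big(S_{n,A}(-D_1-\cdots-D_m)\big)\big|_U .
$$
\end{Prop}

\begin{proof}
We claim that for every $I$:
\begin{enumerate}
\item[(i)] $R^i\pr_{1,*}(\sO_{D_I}\otimes S_{n,A})=0$ for $i>0$;
\item[(ii)] the natural map $\pr_{1,*}(\sO_{D_I}\otimes S_{n,\omega_C})\to\pr_{1,*}(\sO_{D_I}\otimes S_{n,A})$ is an isomorphism over $U$.
\end{enumerate}
By \eqref{resolution} and (i), the complex $\pr_{1,*}(\sQ^\bullet\otimes S_{n,A})$ computes the higher direct images of $S_{n,A}(-D_1-\cdots-D_m)$. By (ii), it agrees with $\sK^\bullet$ over $U$. So the claim implies the proposition.

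\smallskip

(i) We use that $H^1(C,A)=0$. The Koszul resolution of $\sO_{D_I}\otimes S_{n,A}$ has as its $s$-th term the sum of the line bundles $S_{n,A}(-\sum_{j\in J}D_j)$ with $J\subseteq I$ and $|J|=s$. It suffices to show that such a bundle has no $R^i\pr_{1,*}$ for $i>s$. On a fiber of $\pr_1$ it restricts to $S_{n,A(-\zeta)}$, where $\zeta$ is effective of degree $s$. Since $h^1(A(-\zeta))\leq h^1(A)+s=s$, formula \eqref{kunneth} gives $H^i(S_{n,A(-\zeta)})=0$ for $i>s$, as required.

\smallskip

(ii) We use that every section of $A$ vanishes at $x$, which holds because $h^0(A)=g=h^0(\omega_C)$. Let $X_I\subseteq D_I$ be the scheme-theoretic preimage of $X_x\subseteq C_n$. As $D_I$ is flat over $C_n$, the sequence
$$
0\longrightarrow S_{n,\omega_C}|_{D_I}\longrightarrow S_{n,A}|_{D_I}\longrightarrow S_{n,A}|_{X_I}\longrightarrow 0
$$
is exact. Let $U'\subseteq U$ be open, and let $f$ be a section of $S_{n,A}$ on $D_I\cap(U'\times C_n)$. We must show that $f$ restricts to zero on $X_I$. Let $T\subseteq U'\times C_{n-1}$ be the subscheme defined by $x_i\in\eta$ for $i\in I$, and consider
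$$
\alpha\colon T\times C\longrightarrow D_I\cap(U'\times C_n),\qquad (z,\eta,y)\longmapsto(z,\eta+y).
$$
Over $U$ the points $x_i$ avoid $x$, so the conditions $x_i\in\eta+x$ and $x_i\in\eta$ define the same subscheme. Thus $\alpha$ maps $T\times\{x\}$ isomorphically onto $X_I\cap(U'\times C_n)$. On the other hand,
$$
\alpha^*f\in H^0(T\times C,S_{n-1,A}\boxtimes A)=H^0(T,S_{n-1,A})\otimes H^0(C,A),
$$
and every element of this space vanishes on $T\times\{x\}$.
\end{proof}

We can now find the support of $\sF$. Given $\xi\in C_m$, choose $x\notin\xi$ and put $A:=\omega_C(x)$. Serre duality and Riemann--Roch give
$$
h^1(A(-\xi))=h^0(\sO_C(\xi-x))=\dim|\xi|,\qquad h^0(A(-\xi))=g-m+\dim|\xi|.
$$
Over any $z\in\rho^{-1}(\xi)$, the line bundle in Proposition \ref{local} restricts to $S_{n,A(-\xi)}$, and
\begin{equation}\label{fiber}
H^i(C_n,S_{n,A(-\xi)})\cong S^{n-i}\big(\kk^{\,g-m+\dim|\xi|}\big)\otimes\Wedge{i}\big(\kk^{\,\dim|\xi|}\big)
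\end{equation}
by \eqref{kunneth}.

\subsection*{Vanishing}
If $\dim|\xi|<b$, then \eqref{fiber} is zero for $i=b$. So $\sH$ vanishes near $\rho^{-1}(\xi)$, and $\sF$ vanishes near $\xi$. Hence $\Supp\sF\subseteq C_m^b$.

\subsection*{Nonvanishing}
Suppose that $\xi$ is reduced and $\dim|\xi|=b$. Then \eqref{fiber} is zero for $i=b+1$, so base change gives
$$
\sH\otimes\kk(z)\cong S^{n-b}(\kk^{\,g-a})\qquad\text{for } z\in\rho^{-1}(\xi).
$$
This is nonzero because $b\leq n$ and $a\leq g-1$. As $\xi$ is reduced, $\rho$ is \'etale over $\xi$. The fiber of $\rho_*\sH$ at $\xi$ is therefore $\bigoplus_{z\in\rho^{-1}(\xi)}\sH\otimes\kk(z)$, and $\fS_m$ permutes the summands simply transitively. So $\sF\otimes\kk(\xi)\cong\sH\otimes\kk(z)\neq 0$. Since $\Supp\sF$ is closed, Lemma \ref{dense} yields $\Supp\sF\supseteq C_m^b$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{sheaf}]
We have shown that $\Supp\sF=C_m^b$. Together with Propositions \ref{canonical} and \ref{global}, this is Theorem \ref{sheaf}. For Theorem \ref{main}, put $a:=e-p$ and $b:=2k+2-q$. Then $0\leq a\leq g-1$ and $0\leq b\leq k+1$, so one bound on $\deg L$ serves for all pairs $(a,b)$. By Theorem \ref{sheaf}, Lemma \ref{fujita} and \eqref{gon},
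\[
K_{p,q}(\Sigma_k,\sO_{\Sigma_k}(1))\neq 0\ \Longleftrightarrow\ \sF\neq 0\ \Longleftrightarrow\ C_{a+b}^b\neq\emptyset\ \Longleftrightarrow\ e-p\geq\gamma^{2k+2-q}(C).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements and Questions}\label{seccomp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\kappa_{p,q}:=\dim K_{p,q}(\Sigma_k,\sO_{\Sigma_k}(1))$. Choe--Kwak--Park asked whether the numbers $\kappa_{p,q}$ in the range of Theorem \ref{main} are eventually polynomial in $\deg L$ \cite[Question 5.13]{CKP}. They treated the entries with $p=e-\gamma^{2k+2-q}(C)$ \cite[Proposition 5.12]{CKP}. For $k=0$, see \cite{EL,Yang}, and see \cite{LLP} for exact values on general curves. Theorem \ref{sheaf} and Lemma \ref{fujita} answer the question in all cases.

\begin{Cor}
Let $0\leq a\leq g-1$ and $0\leq b\leq k+1$. For $d=\deg L\gg 0$, the number $\kappa_{e-a,\,2k+2-b}$ depends on $L$ only through $d$. It is zero if $a<\gamma^b(C)$, and otherwise it is a polynomial in $d$ of degree $\dim C_{a+b}^b$.
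\end{Cor}

\begin{Ex}
Take $a=1$ and $b=0$. Then $D_1\cong C\times C_k$, and $\sK^\bullet$ is the complex
$$
S^{k+1}H^0(\omega_C)\otimes\sO_C\longrightarrow S^kH^0(\omega_C)\otimes\omega_C
$$
on $C$. Its cokernel is the sheaf $\sF$ for $(a,b)=(0,1)$, which is zero since $C_1^1=\emptyset$. Hence, for $d\gg 0$,
$$
\kappa_{e-1,\,2k+2}=\binom{g+k}{k+1}(d-g+1)-\binom{g+k-1}{k}(d+g-1).
$$
For $g=3$ and $k=1$ this is $3d-18$. It agrees with the values $12,15,18$ computed for a plane quartic with $d=10,11,12$ in \cite[Example 5.11]{CKP}.
\end{Ex}

Like the proof in \cite{CKP}, ours gives no explicit bound on $\deg L$. Beyond $\deg L\geq 2g+2k+1$, positivity enters only through Lemma \ref{fujita}. The problem of finding a bound \cite[Problem 5.1]{CKP} thus leads to the following.

\begin{Q}
How large must $\deg L$ be for the kernels, images and cohomology sheaves of the complex $(\rho_*\sK^\bullet)^{\sgn}\otimes S_{m,L}$ to be globally generated and to have no higher cohomology?
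\end{Q}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[Be]{Bertram} A. Bertram, \emph{Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. \textbf{35} (1992), 429--469.

\bibitem[CKP]{CKP} J. Choe, S. Kwak and J. Park, \emph{Syzygies of secant varieties of smooth projective curves and gonality sequences}, arXiv:2307.03405.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 301--313.

\bibitem[ELY]{ELY} L. Ein, R. Lazarsfeld and D. Yang, \emph{A vanishing theorem for weight-one syzygies}, Algebra Number Theory \textbf{10} (2016), 1965--1981.

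\bibitem[ENP1]{ENP1} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020), 615--665.

\bibitem[ENP2]{ENP2} L. Ein, W. Niu and J. Park, \emph{Some local and global properties of secant varieties of nonsingular projective curves}, arXiv:2604.26054.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. \textbf{83} (1986), 73--90.

\bibitem[Ha]{Hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[La]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. 48, Springer, 2004.

\bibitem[LLP]{LLP} J. Lee, L. Li and J. Park, \emph{Graded Betti numbers of general curves of large degree}, arXiv:2609.11161.

\bibitem[Li]{Li} L. Li, \emph{Syzygies of secant varieties of curves of genus $2$}, arXiv:2305.02479.

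\bibitem[NP]{NP} W. Niu and J. Park, \emph{Effective gonality theorem on weight-one syzygies of algebraic curves}, arXiv:2405.13446.

\bibitem[Ra]{Rathmann} J. Rathmann, \emph{An effective bound for the gonality conjecture}, arXiv:1604.06072.

\bibitem[Sc]{Scala} L. Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. \textbf{150} (2009), 211--267.

\bibitem[Ta]{Taylor} G. Taylor, \emph{Asymptotic syzygies of secant varieties of curves}, arXiv:2103.10879.

\bibitem[Vo]{Voisin} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface}, J. Eur. Math. Soc. \textbf{4} (2002), 363--404.

\bibitem[Ya]{Yang} D. Yang, \emph{$S_n$-equivariant sheaves and Koszul cohomology}, arXiv:1407.4183.

\end{thebibliography}

\end{document}
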